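\documentclass[12pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tr}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\PP}{\mathcal P}
\newcommand{\e}{\varepsilon}
\newcommand{\bx}{\mathbf x}
\newcommand{\bk}{\mathbf k}
\newcommand{\bs}{\mathbf s}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\arccosh}{arccosh}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Order and asymptotics of the Remez constant for the hyperbolic cross polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
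\maketitle

\begin{abstract}
We find the order of the best constant in the uniform Remez inequality for the hyperbolic cross polynomials, in every dimension and for every measure $b\in(0,1)$ of the exceptional set. If $Nb\to\infty$ and $b$ stays away from $1$, this constant equals the sharp univariate constant $T_{2N}(\sec\frac{\pi b}2)$ times $1+o(1)$, plus a term $O((\log N/\log\log N)^{d-1})$.
\end{abstract}

\section{Introduction}
A polynomial of a given degree cannot be much larger on a small set than on the rest of its domain. Quantitative forms of this principle are named after Remez \cite{Re}, who found the best one for algebraic polynomials on an interval.

Let $\T=\R/2\pi\Z$. Measures and integrals on tori are normalized, and $\|\cdot\|$ is the uniform norm. For trigonometric polynomials, an estimate of the correct exponential form is due to Erd\'elyi \cite{Er}. The sharp result was obtained by Tikhonov and Yuditskii \cite{TY}; see \cite{GT} for another proof. It states that if $p$ has degree at most $q$ and $B\subset\T$, $|B|\le b<1$, then
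\be\label{TY}
\|p\|\le \cosh(q\phi(b))\sup_{\T\setminus B}|p|,\qquad
\phi(b):=2\arccosh\Big(\sec\frac{\pi b}2\Big).
\ee
For integer $q$ the constant is $T_{2q}(\sec\frac{\pi b}2)$, where $T_{2q}$ is the Chebyshev polynomial. It is attained by $T_{2q}(\sec\frac{\pi b}2\cos\frac x2)$. Multivariate polynomials with harmonics in a box were treated in \cite{NT}.

We are concerned with the spaces $\Tr_d(N)$ of polynomials on $\T^d$ with harmonics in the hyperbolic cross
$$
\Gamma(N):=\Big\{\bk\in\Z^d:\ \prod_{j=1}^d\max(1,|k_j|)\le N\Big\}.
$$
\begin{Definition}
The Remez constant $R_d(N,b)$ is the least $R$ such that $\|f\|\le R\sup_{\T^d\setminus B}|f|$ for all $f\in\Tr_d(N)$ and all measurable $B\subset \T^d$ with $|B|\le b$.
\end{Definition}

Temlyakov and Tikhonov \cite{TT} proved that
\be\label{old}
R_d(N,b)\ll(\log N)^{d-1}\qquad\text{for}\quad b\le cN^{-1}(\log N)^{1-d}.
\ee
They showed that the exponent $d-1$ in the bound cannot be lowered even for $b=N^{-1}(\log N)^{-A}$, and they enlarged the range of $b$ for a hyperbolic layer with $d=2$. They also asked for the best rates of $b$ for which $R_d(N,b)\ll(\log N)^{d-1}$, and for which $R_d(N,b)\ll1$. Later progress came from sampling discretization. By \cite{DPTT}, the Remez constant is bounded for $b\le cN^{-\alpha}(\log N)^{\alpha-d}$, where $\alpha=\sum_{j\le d}1/j$. A recent theorem of Dai and Prymak \cite{DP} gives $R_d(N,b)\ll\e^{1-d}$ for $b\le c\e^{d-1}N^{-1-\e}$, $0<\e<1$.

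Our aim is to determine $R_d(N,b)$ in the whole range of $b$. The main results are in Section 3. Theorem \ref{T1} states that for $d\ge2$, $N\ge N_0(d)$ and all $0<b<1$,
$$
R_d(N,b)\asymp T_{2N}\Big(\sec\frac{\pi b}2\Big)+\bigg(\frac{\log N}{\log(\log N+1/(Nb))}\bigg)^{d-1}.
$$
Theorem \ref{T2} shows that the first term enters with coefficient one: if $Nb\to\infty$ and $b\le b_1<1$, then
$$
R_d(N,b)=(1+o(1))\,T_{2N}\Big(\sec\frac{\pi b}2\Big)+O\bigg(\Big(\frac{\log N}{\log\log N}\Big)^{d-1}\bigg).
$$
Thus, once $\pi Nb\ge(d-1)\log\log N$, a polynomial of one variable is asymptotically extremal for the whole hyperbolic cross. In particular, for fixed $C_1>0$ the inequality $R_d(N,b)\le C_1(\log N)^{d-1}$ holds precisely up to
$$
b=\frac{(d-1)\log\log N+\log(2C_1)+o(1)}{\pi N}.
$$
This answers the first question of \cite{TT}. Corollary \ref{C1} also describes the rates for which the Remez constant is bounded.

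Section 2 contains inequalities that do not involve the hyperbolic cross. In Section 3 we first show that the values of $f$ which are exponentially large in $Nb$ occur essentially on slabs $\{x_j\in X_j\}$. We deduce that a nearly extremal $f$ is close to a polynomial of bounded degree in all variables but one. We then compare $f$ with the Chebyshev polynomial by potential theory.

Several tools are borrowed. Splitting a reproducing kernel over $B$ and its complement is the method of \cite{TT}. The Smolyak construction with a large base, and the standard sampling operators of Subsection 3.2, are used in \cite{DP}. Our use of random lattices, and of differential operators that remove harmonics at the cost of a small set, is modelled on Nazarov's work \cite{Na}. Lemma \ref{Ltwo} is an instance of Baernstein's symmetrization method \cite{Ba}; see also \cite{FV}.

We do not settle the following point.

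{\bf Open problem.} Is the term $o(1)$ above uniform as $b_1\to1$? In that range we prove only the order estimate.

Unless stated otherwise, the positive constants $C$, $c$, and those implicit in $\ll$ and $\asymp$, depend only on $d$. Throughout,
$$
t:=Nb,\qquad L:=N\phi(b),\qquad \ell_N:=(\log N/\log\log N)^{d-1}.
$$
The phrase ``for large $t$'' refers to a threshold which may depend on $d$ and on the parameters already fixed, but not on $N$, $b$ or the polynomials.

\section{Some auxiliary inequalities}
\subsection{Consequences of the univariate Remez inequality}
Put $\psi(b):=-\log(1-b)$ and $\phi(1):=\infty$. From $\phi'(b)=\pi\sec(\pi b/2)$ we get
\be\label{phi}
\phi'\ge\pi,\qquad 2\psi'\le\phi'\le\pi\psi',\qquad \phi(b)\le5b\quad(b\le1/2).
\ee
In particular, $L\ge\pi t$ and $e^{-L}\le(1-b)^{2N}$. Note also that $N\ge t$. The first lemma is standard (cf. \cite{NT}).

\begin{Lemma}\label{Lbox}
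Let $P\ne0$ have degree at most $m$ in each of $k\le d$ variables, and let $E\subset\T^k$, $|E|>0$. Then
\be\label{box1}
\|P\|\le(C/|E|)^{Cm}\sup_E|P|,\qquad
|\{|P|\le e^{-v}\|P\|\}|\le Ce^{-cv/m}\quad(v\ge0).
\ee
If $|E|\ge1-\gamma\ge1/2$, then
\be\label{box2}
\|P\|\le\exp(Cm\gamma^{1/d})\sup_E|P|.
\ee
\end{Lemma}
\begin{proof}
The lines parallel to the first axis which meet $E$ in measure at least $|E|/2$ fill a set of measure at least $|E|/2$. On them $|P|\le(2/|E|)^{\pi m}\sup_E|P|$, by (\ref{TY}) and (\ref{phi}). Fixing $x_1$ and using induction on $k$, we get the first inequality in (\ref{box1}). It implies the second one, and also (\ref{box2}) for $\gamma>2^{-d}$. If $\gamma^{1/k}\le1/2$, use instead the lines which meet the complement of $E$ in measure at most $\gamma^{1/k}$. The other lines fill a set of measure at most $\gamma^{(k-1)/k}$, and induction gives the factor $\exp(5km\gamma^{1/k})$.
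\end{proof}

The next lemma says that only the nearby part of the exceptional set matters.

\begin{Lemma}\label{Lloc}
Let $p$ have degree at most $q$, and let $|p|\le1$ outside $U\subset\T$, where $|U|\le\beta\le1/2$. If $I$ is the arc of measure $\beta$ centered at $x_0$, then $|p(x_0)|\le\exp(10q|U\cap I|)$.
\end{Lemma}
\begin{proof}
We may take $q$ to be an integer. Multiply $p$ by
$$
T_{2q}\Big(\sec\frac{\pi\beta}2\cos\frac{x-x_0}2\Big)\Big/\cosh(q\phi(\beta)).
$$
This factor equals $1$ at $x_0$. Its modulus is at most $1$ everywhere and, by (\ref{TY}), at most $1/\|p\|$ outside $I$. So the product has degree at most $2q$ and is bounded by $1$ outside $U\cap I$. Apply (\ref{TY}) to it.
\end{proof}

We also need to know that a polynomial which is nearly extremal in one direction leaves no room for growth in the other directions.

\begin{Lemma}\label{Lone}
Fix $0<\e\le1/4$ and $m\ge1$. For $1\le j\le d$ let $P_j$ have degree at most $N$ in $x_j$ and at most $m$ in the other variables. Suppose that $\|P_1\|\ge e^{(1-\e)L}$, and that $\max_j|P_j|\le e^{\e L}$ on a set $E$ with $|E|\ge(1-b)(1-\e b)$. Then, for large $t$, we have $\|P_j\|\le e^{13\e L}$ for all $j\ge2$.
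\end{Lemma}
\begin{proof}
Let $X_j$ be the set of $x_j$ for which the maximum of $|P_j|$ over the other variables exceeds $e^{2\e L}$. By (\ref{TY}),
\be\label{one}
\log\|P_j\|\le2\e L+N\phi(|X_j|).
\ee
Let $U:=\bigcup_j\{x_j\in X_j\}$. By (\ref{box1}), $|E\cap U|\le\kappa|U|$ with $\kappa:=Ce^{-c\e L/m}$. For large $t$ we have $\kappa\le\e(1-b)/4$. Hence $(1-\kappa)|U|\le1-|E|\le2b$, so $|U|\le4b$ and
$$
\prod_j(1-|X_j|)=1-|U|\ge|E|-4\kappa b\ge(1-b)(1-2\e b).
$$
Therefore $N\sum_j\psi(|X_j|)\le N\psi(b)+4\e Nb\le N\psi(b)+2\e L$. By (\ref{one}) and (\ref{phi}), $N\psi(|X_1|)\ge N\psi(b)-3\e L/2$. For $j\ge2$ we obtain $N\phi(|X_j|)\le\pi N\psi(|X_j|)\le11\e L$, and (\ref{one}) gives the assertion.
\end{proof}

\subsection{Rearrangement inequality implies a two-level Remez inequality}
Let $\mathcal S(q)$ be the class of continuous, nonnegative, $2\pi$-periodic subharmonic functions on $\mathbb C$ such that $u(z)\le q|\operatorname{Im}z|+O(1)$. Let $\theta(\zeta):=\log|\zeta+\sqrt{\zeta^2-1}|\ge0$ be the Green function of the complement of $[-1,1]$, and let $\PP_y(x):=\sum_ke^{-|k|y}e^{ikx}$ be the Poisson kernel.

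Let $Y\subset\T$, $0<|Y|<1$, be a finite union of open arcs with disjoint closures. Denote by $\GG_Y(z)$ the sum of the Green functions of $\overline{\mathbb C}\setminus\{e^{ix}:x\in\T\setminus Y\}$ with poles at $0$ and $\infty$, evaluated at $e^{iz}$. This function belongs to $\mathcal S(1)$, vanishes on $\T\setminus Y$, is harmonic elsewhere, and satisfies $\GG_Y(x\pm iy)=\PP_y*\GG_Y(x)+y$ for $y>0$. The maximum principle gives the Bernstein--Walsh inequality
\be\label{BW}
|p(x)|\le e^{q\GG_Y(x)}\sup_{\T\setminus Y}|p|,\qquad \deg p\le q.
\ee
For the arc $Y=(-\pi\beta,\pi\beta)$ this function is $\GG_\beta(z):=2\theta(\sec\frac{\pi\beta}2\cos\frac z2)$.

We write $u^\#$ for the symmetric decreasing rearrangement of $u|_\T$. The Riesz inequality on the circle \cite{BT} states that $\int u_1\,(k*u_2)\le\int u_1^\#\,(k*u_2^\#)$ for bounded nonnegative $u_1,u_2,k$ with $k=k^\#$.

\begin{Lemma}\label{Ltwo}
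Let $u\in\mathcal S(q)$, $0<\beta<\beta+2\tau<1$ and $0\le\mu\le1$. Suppose that on $\T$
$$
|\{u>0\}|\le\beta+\tau,\qquad |\{u>2\mu q\sqrt{\beta\tau}\}|\le\beta.
$$
Then $\max_\T u\le q\big((1-\mu)\phi(\beta)+\mu\phi(\beta+2\tau)\big)$. In particular (take $\mu=0$), $\GG_Y\le\phi(|Y|)$ on $\T$.
\end{Lemma}
\begin{proof}
We first check that
\be\label{sub}
u\le\PP_y*u+qy\quad\text{on }\T,\qquad y>0.
\ee
After mollifying in $x$, we may assume that $u|_\T$ is smooth. The function $U(x+iy):=\PP_{|y|}*u(x)+q|y|$ majorizes $u$ by the maximum principle and equals $u$ on $\R$. So it has the sub-mean value property at real points, which gives $\partial_yU(x,0+)\ge0$. Being bounded and harmonic for $y>0$, the function $\partial_yU$ is nonnegative there, and (\ref{sub}) follows.

Put $v:=q((1-\mu)\GG_\beta+\mu\GG_{\beta+2\tau})$. For $|x|\le\pi(\beta+\tau)$,
$$
\GG_{\beta+2\tau}(x)\ge2\arccosh\frac{\cos(\pi(\beta+\tau)/2)}{\cos(\pi(\beta+2\tau)/2)}
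\ge2\arccosh(1+\beta\tau)\ge2\sqrt{\beta\tau}.
$$
Hence $u^\#\le v$ for $\pi\beta\le|x|\le\pi$. Fix $\delta>0$ and put $w:=u^\#-v-\delta$ and $W(x):=\int_{-x}^xw$, $0\le x\le\pi$. Suppose that $W$ has a positive maximum, at $x_0$. As $w$ is continuous and negative on $[\pi\beta,\pi]$, we have $0<x_0<\pi\beta$.

Let $I:=[-x_0,x_0]$. Integrate (\ref{sub}) over a set of measure $|I|$ on which $u$ is largest. The Riesz inequality yields $\int_Iu^\#\le\int_I(\PP_y*u^\#+qy)$. Near $I$ the function $v$ is harmonic and even in $y$, so $\PP_y*v+qy=v+O(y^2)$ on $I$. Thus
$$
W(x_0)\le\int w\,k_y+O(y^2),\qquad k_y:=\PP_y*\chi_I.
$$
The level sets of $k_y$ are symmetric arcs, so $\int wk_y\le k_y(0)W(x_0)$. But $k_y(0)\le1-c(I)y$ for small $y$, with $c(I)>0$, and we reach a contradiction. Hence $W\le0$ and $w(0)\le0$. Let $\delta\to0$.
\end{proof}

\section{Hyperbolic cross polynomials}
\subsection{The Remez constant}
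Recall that $\cosh L=T_{2N}(\sec\frac{\pi b}2)$ for integer $N$.

\begin{Theorem}\label{T1}
Let $d\ge2$. For all integers $N\ge N_0(d)$ and all $0<b<1$,
$$
R_d(N,b)\asymp\cosh L+\bigg(\frac{\log N}{\log(\log N+1/(Nb))}\bigg)^{d-1}.
$$
\end{Theorem}

\begin{Theorem}\label{T2}
Let $d\ge2$. There is a constant $C_0=C_0(d)$ with the following property. For any $\eta>0$ and $b_1<1$ there is $t_0$ such that, for integer $N$ and $t_0/N\le b\le b_1$,
$$
\cosh L\le R_d(N,b)\le(1+\eta)\cosh L+C_0\ell_N.
$$
\end{Theorem}

\begin{Corollary}\label{C1}
{\rm(i)} For fixed $C_1>0$, the supremum $b(N)$ of those $b$ for which $R_d(N,b)\le C_1(\log N)^{d-1}$ satisfies
$$
\pi Nb(N)=(d-1)\log\log N+\log(2C_1)+o(1).
$$
{\rm(ii)} The sequence $R_d(N,b_N)$ is bounded as $N\to\infty$ if and only if $b_N\le N^{-1-\e}$ for some $\e>0$ and all large $N$.
\end{Corollary}
\begin{proof}
Part (i) follows from Theorem \ref{T2}, since $R_d(N,b)$ is monotone in $b$, $\ell_N=o((\log N)^{d-1})$, and $L=\pi Nb+O(Nb^3)$ for $b\le1/2$. Part (ii) follows from Theorem \ref{T1}; its sufficiency half is already contained in \cite{DP}.
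\end{proof}

\begin{proof}[Proof of the lower bounds]
The extremal polynomial in (\ref{TY}) belongs to $\Tr_d(N)$, so $R_d(N,b)\ge\cosh L$. Next, let $2^n\le N<2^{n+1}$ and
$$
f(\bx):=\sum_{\bs\in\Z_+^d,\ \|\bs\|_1=n}\ \prod_{j=1}^d\bigg(\frac{\sin(2^{s_j}x_j/2)}{2^{s_j}\sin(x_j/2)}\bigg)^2\in\Tr_d(N).
$$
Then $f(0)\asymp n^{d-1}$. For $\bx\in[-\pi,\pi]^d$ put $u_j:=\log_2(\pi/|x_j|)$ and $u:=\sum u_j$. The term with index $\bs$ is at most $4^{-\sum(s_j-u_j)_+}$. If $\sum(s_j-u_j)_+\le r$, then $u_j+n-u-r\le s_j\le u_j+r$ for all $j$, which leaves at most $(1+2r+(u-n)_+)^{d-1}$ indices. Summation over $r$ gives $f(\bx)\ll(1+(u-n)_+)^{d-1}$. The $u_j$ are independent and $|\{u_j>a\}|=2^{-a}$, so $|\{u>n+v\}|\ll(n+v)^{d-1}2^{-n-v}$. This measure is at most $b$ for $v=C\log(\log N+1/t)$. Hence $R_d(N,b)\gg(n/v)^{d-1}$.
\end{proof}

We turn to the upper bounds. Put $B=B(f):=\{|f|>1\}$, and let $\F_d(N,b)$ be the set of real $f\in\Tr_d(N)$ with $|B(f)|\le b$. Passing from $f$ to $\operatorname{Re}(e^{i\alpha}f)$, we see that
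$$
R_d(N,b)=\sup\{\|f\|:f\in\F_d(N,b)\}.
$$
In the inductive arguments $N$ is any positive real number, and $\Tr_d(N)=\{0\}$ for $N<1$.

\subsection{Sets of small measure}
Let $\mathcal V_m$ be the de la Vall\'ee Poussin kernel, whose coefficients equal $1$ for $|k|\le m$ and $0$ for $|k|\ge2m$. For a shift $\xi\in\T$ consider the sampling operator of order $m$,
$$
Qp(y):=\frac1{4m}\sum_{\nu=1}^{4m}p(y_\nu)\mathcal V_m(y-y_\nu),\qquad y_\nu:=\xi+\frac{\pi\nu}{2m}.
$$
It reproduces polynomials of degree at most $m$, and $\|Qp\|\le3\max_\nu|p(y_\nu)|$. It maps $e^{iky}$ to a multiple of $e^{ik'y}$, where $k'$ is the residue of $k$ modulo $4m$ of least modulus. Hence $Q$, applied in any one variable, preserves $\Tr_d(N)$. If $\xi$ is uniformly distributed, so is each node.

Write $\bx=(z,y)\in\T^{d-1}\times\T$, and let $B_y:=\{z:(z,y)\in B\}$ and $a(y):=|B_y|$. The next lemma compensates for a large section by lowering the degree.

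\begin{Lemma}\label{Lred}
Let $d\ge2$, $f\in\F_d(N,b)$, $0<\delta<1$ and $a(y)>0$. There are a number $N_y\le8Nb/(\delta a(y))$, a real $f_y\in\Tr_{d-1}(N_y)$ and a set $Z_y$ with $|Z_y|\le\delta a(y)$, such that $|f_y-f(\cdot,y)|\le3$ outside $Z_y$. In particular, $B(f_y/4)\subset B_y\cup Z_y$ and $f_y/4\in\F_{d-1}(N_y,2a(y))$.
\end{Lemma}
\begin{proof}
If $\delta a(y)<4b$, take $f_y:=f(\cdot,y)$, $N_y:=N$, $Z_y:=\emptyset$. Otherwise let $m:=\lfloor\delta a(y)/(4b)\rfloor$, and choose the shift so that $\sum_\nu a(y_\nu)\le4mb$. Take $Z_y:=\bigcup_\nu B_{y_\nu}$ and $f_y:=(f-Qf)(\cdot,y)$, with $Q$ acting in the last variable. Only the harmonics with $|k_d|>m$ contribute to $f_y$, so we may take $N_y:=N/m$.
\end{proof}

\begin{Lemma}\label{Lint}
If $f\in\F_d(N,b)$ and $b\le c$, then $\int_B|f|\le Cbe^{CNb}$.
\end{Lemma}
\begin{proof}
We claim that for each $0<\e<1$ there is $A=A(d,\e)$ such that
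\be\label{crude}
|\{|f|>7^de^{ANb}\}|\le\e b,\qquad f\in\F_d(N,b),\quad b\le1/A.
\ee
For $d=1$ this follows from (\ref{TY}). For $d\ge2$ put $\delta:=\e/8$, $A':=A(d-1,\delta)$ and $\tau:=1/(2A')$. If $0<a(y)\le\tau$, Lemma \ref{Lred} and the induction hypothesis give $|f(\cdot,y)|\le7^d\exp(16A'Nb/\delta)$ outside a set of measure $3\delta a(y)$. These sets have total measure at most $3\delta b$, and $|\{a>\tau\}|\le b/\tau$. Repeat the argument with $x_1$ in the role of $y$. The points covered by neither argument form a set of measure at most $6\delta b+(b/\tau)^2$. For small $b$ this proves (\ref{crude}).

Now fix $\e:=7^{-d}/2$ and iterate (\ref{crude}), with $\e^rb$ in place of $b$ at step $r$. We obtain $|\{|f|>7^{dr}e^{2ANb}\}|\le\e^rb$ for $r\ge0$. Summation over $r$ completes the proof.
\end{proof}

\begin{Lemma}\label{Lker}
Let $h\in\Tr_d(N)$, $N\ge1$, and let $|h|\le1$ outside a set $W$. For every $D\ge2$,
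$$
\|h\|\ll\Big(1+\frac{\log N}{\log D}\Big)^{d-1}+D^dN\int_W|h|.
$$
\end{Lemma}
\begin{proof}
Fix $w\in C_c^\infty(\R)$ with $w=1$ on $[-1,1]$ and $\int_\R w=0$. Its Fourier transform is $O(\min(|x|,x^{-2}))$. Put $U_s(x):=\sum_kw(k/D^s)e^{ikx}$ for $s\ge0$, and $U_{-1}:=0$. The Poisson summation formula gives
$$
\|U_s\|_1\ll1,\qquad\sum_{s\ge0}D^{-s}|U_s(x)|\ll1.
$$
Let $n:=\lfloor\log_DN\rfloor+d$ and $K(\bx):=\sum_{\|\bs\|_1\le n}\prod_j(U_{s_j}-U_{s_j-1})(x_j)$. Then $\|K\|\ll D^n\le D^dN$. The sum over $s_1$ telescopes, so $\|K\|_1\ll n^{d-1}$.

For $\bk\in\Gamma(N)$ let $\sigma_j\ge0$ be the least integer with $D^{\sigma_j}\ge|k_j|$. Only the indices with all $s_j\le\sigma_j$ contribute to $\hat K(\bk)$, and all of them occur, since $\sum\sigma_j\le n$. Hence $\hat K(\bk)=1$ and $h=h*K$. Split this convolution over $W$ and its complement.
\end{proof}

\subsection{Large values lie in slabs}
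In this subsection we replace the exponent $ANb$ in (\ref{crude}) by $\e Nb$, away from slabs. Let $M_j$ denote averaging over $x_j$.

\begin{Lemma}\label{Lkey}
Let $d\ge2$ and $0<\e<1$. There is $A=A(d,\e)\ge1$ such that, for $f\in\F_d(N,b)$, $b\le1/A$ and $i\ne j$,
\be\label{key}
\chi_{\{|f|>Ae^{\e Nb}\}}\le4M_i\chi_B+4M_j\chi_B+w,\qquad\text{where }w\ge0,\ \int w\le\e b.
\ee
\end{Lemma}
\begin{proof}
{\it The case $d=2$.} Let $a(y):=M_1\chi_B$ and $a'(x):=M_2\chi_B$. Put $J:=\lceil260/\e\rceil$ and $\tau:=J^{-J}/52$, and assume that $b\le\e\tau^2/2$. The set
$$
Z:=\{a'(x)a(y)>2b/\e\}\cup\{a'(x)>\tau,\ a(y)>\tau\}
$$
has measure at most $\e b/2+(b/\tau)^2\le\e b$. We take $w:=\chi_Z$. It remains to estimate $f$ at a point $(x_0,y_0)\notin Z$ with $a'(x_0),a(y_0)\le1/4$. By symmetry, assume that $a(y_0)\le\tau$. Then $\alpha:=\max(a(y_0),4b)$ satisfies $\alpha\le\tau$ and $\alpha a'(x_0)\le2b/\e$.

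For $0\le r\le J$ let $m_r:=J^r\lceil\alpha/b\rceil$, and let $I_r$ be the arc centered at $x_0$ of measure $13m_rb\le1/2$. The sets $I_r\setminus I_{r-1}$ are disjoint, so $\int_{I_r\setminus I_{r-1}}a'\le b/J$ for some $r\ge1$. Fix this $r$, and let $Q$ be the sampling operator of order $m:=m_r$ in $y$. By Markov's inequality, its shift can be chosen so that $U:=\bigcup_\nu B_{y_\nu}$ satisfies
$$
|U|\le12mb,\qquad|U\cap(I_r\setminus I_{r-1})|\le12mb/J.
$$
Take any $y$ with $a(y)\le\alpha$, and note that $\alpha\le mb/J$. The polynomial $(f-Qf)(\cdot,y)$ has degree at most $N/m$ and is bounded by $4$ outside $U\cup B_y$. Moreover,
$$
|U\cup B_y|\le|I_r|,\qquad|(U\cup B_y)\cap I_r|\le|I_{r-1}|+12mb/J+\alpha\le26mb/J.
$$
Lemma \ref{Lloc} gives
\be\label{near}
|(f-Qf)(x_0,y)|\le4e^{260Nb/J}\le4e^{\e Nb}\qquad\text{whenever }a(y)\le\alpha.
\ee
So the polynomial $Qf(x_0,\cdot)$ is bounded by $5e^{\e Nb}$ outside a set of measure at most
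$$
b/\alpha+a'(x_0)\le\min\big(1/2,\ 3b/(\e\alpha)\big).
$$
Its degree is at most $2m\le4J^J\alpha/b$. By (\ref{TY}), its norm is at most $5e^{\e Nb}\exp(60J^J/\e)$. Together with (\ref{near}) for $y=y_0$, this gives $|f(x_0,y_0)|\le Ae^{\e Nb}$.

{\it The case $d\ge3$.} We use induction, with $(i,j)=(1,2)$ and $y=x_d$. Let $\chi$ denote the left side of (\ref{key}), where $A$ is sufficiently large. Put $\delta:=\e/20$, $A':=A(d-1,\e\delta/16)$ and $\tau:=1/(2A')$. If $0<a(y)\le\tau$, apply the induction hypothesis to $f_y/4$ from Lemma \ref{Lred}. We get
$$
\chi(\cdot,y)\le\chi_{Z_y}+4(M_1+M_2)(\chi_{B_y}+\chi_{Z_y})+w_y,\qquad\int w_y\le\delta a(y).
$$
These $y$ contribute at most $10\delta b=\e b/2$ to $\int w$.

It remains to see that the integral of $\chi$ over $y\in Y:=\{a>\tau\}$ is at most $\e b/2$. We have $|Y|\le b/\tau$. Put $K:=6/(\e\tau)$ and consider the planes on which only $x_1$ and $x_d$ vary. Those which meet $B$ in measure greater than $Kb$ contribute at most $|Y|/K\le\e b/6$. On the others we use the case $d=2$, with $Kb$ and $\e/(6K)$ in place of $b$ and $\e$. It gives $\chi\le4M_1\chi_B+4M_d\chi_B+w'$ with $\int w'\le\e b/6$. The term $4M_1\chi_B$ is present in (\ref{key}), so only the excess of $\chi$ over it has to be counted in this integral. Finally, $\int\chi_Y\,4M_d\chi_B\le4|Y|b\le\e b/6$ for small $b$. Thus $\int_{y\in Y}(\chi-4M_1\chi_B)_+\le\e b/2$, which is the bound required for (\ref{key}).
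\end{proof}

\begin{Proposition}\label{Pslab}
Let $d\ge2$ and $0<\e<1$. There is $A=A(d,\e)$ with the following property. For $f\in\F_d(N,b)$, $b\le1/A$, there are sets $X_j\subset\T$ and $Z\subset\T^d$ with $|X_j|\le8^db$ and $|Z|\le\e b$, such that
$$
|f|\le Ae^{\e Nb}\qquad\text{outside }\ Z\cup\bigcup_{j=1}^d\{x_j\in X_j\}.
$$
\end{Proposition}
\begin{proof}
Let $\e':=8^{-d}\e$, let $\lambda:=A(d,\e')e^{\e'Nb}$ be the level in Lemma \ref{Lkey}, and let $\chi_r$ be the indicator of $\{|f|>\lambda^r\}$. Put $M_S:=\prod_{j\in S}M_j$. If $|S|\le d-2$, choose distinct $i,j\notin S$, apply (\ref{key}) to $f/\lambda^r$, and average. This gives
$$
M_S\chi_{r+1}\le4M_{S\cup\{i\}}\chi_r+4M_{S\cup\{j\}}\chi_r+w_{S,r},\qquad\int w_{S,r}\le\e'b.
$$
Starting with $S=\emptyset$ and making $d-1$ steps, we obtain
$$
\chi_{d-1}(\bx)\le8^{d-1}\max_ja_j(x_j)+w(\bx),\qquad w\ge0,\quad \int w\le8^{d-1}\e'b,
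$$
where $a_j$ is the average of $\chi_B$ over all variables except $x_j$. Take $X_j:=\{a_j>8^{-d}\}$ and $Z:=\{w\ge7/8\}$.
\end{proof}

It is important for what follows that the bound for $|X_j|$ does not depend on $\e$.

\subsection{Structure of nearly extremal polynomials}
From now on $d\ge2$, $N$ is an integer, and we write $\bx=(x,y)\in\T\times\T^{d-1}$. We put $B_y:=\{x:(x,y)\in B\}$ and $E_x:=\{y:(x,y)\notin B\}$.

\begin{Proposition}\label{Pdec}
There is $C_0=C_0(d)$ such that for every $\e>0$ there is $m=m(d,\e)$ for which the following holds for large $t$ and all $0<b<1$. Let $f\in\F_d(N,b)$ and $\|f\|>\cosh L+C_0\ell_N$. Then, after a permutation of the variables, $f=g+h$, where $g$ has degree at most $N$ in $x$ and at most $m$ in each other variable, and
\be\label{dec}
\|h\|\le C_0\ell_N+e^{\e L},\qquad\int\|h(\cdot,y)\|\,dy\le e^{\e L}.
\ee
\end{Proposition}
\begin{proof}
It suffices to obtain (\ref{dec}) with $C\e$ in place of $\e$, for small $\e$.

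{\it The case $b\le b_0$,} where $b_0=b_0(d,\e)$ is sufficiently small. Put $m:=\lceil1/\e\rceil$ and $K:=4(5m)^d$. Apply Proposition \ref{Pslab} with $\delta:=\e K^{-1}(1+8^d)^{-d}$ in place of $\e$. For large $t$ it gives $|f|\le e^{\e L}$ outside $Z$ and the slabs $\{x_j\in X_j\}$.

Let $Q_j$ be the sampling operator of order $m$ in $x_j$, with set of nodes $\Xi_j$. For $W\subset\T^d$, let $W^*$ be the set of $\bx$ for which the grid $\prod_j(\Xi_j\cup\{x_j\})$ meets $W$. For independent uniform shifts, the expectation of $|W^*|$ is at most $(5m)^d|W|$. The probability that some $\Xi_j$ meets $X_j$ is at most $4md8^db\le1/4$. So we can fix shifts for which
$$
|B^*|\le Kb<1,\qquad|Z^*|\le K\delta b,\qquad\Xi_j\cap X_j=\emptyset\quad(1\le j\le d).
$$
Write $f=\sum_Sf_S$, where $S\subset\{1,\dots,d\}$ and
$$
f_S:=\prod_{j\in S}(I-Q_j)\prod_{j\notin S}Q_j\,f\in\Tr_d(N).
$$
Then $|f_S|\le4^d$ outside $B^*$, and $|f_S|\le4^de^{\e L}$ outside $Z^*$ and the slabs. Since $|B^*|<1$, the grid $\prod\Xi_j$ misses $B$, and $\|f_\emptyset\|\le3^d$.

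Let $|S|\ge2$. Only the harmonics of $f$ with at least two of the $|k_j|$ greater than $m$ contribute to $f_S$. So $f_S$ has degree at most $N/m$ in every variable, and we can remove the slabs one at a time. Suppose that $|f_S|\le\lambda$ outside a set $W$ and the first $k$ slabs. Consider the lines in direction $x_k$ which lie outside the first $k-1$ slabs. If such a line meets $W$ in measure at most $b$, then (\ref{TY}) gives $|f_S|\le\lambda e^{Ct/m}$ on it. The remaining lines fill a set of measure at most $|W|/b$. Their part in the $k$th slab has measure at most $8^d|W|$, and we add it to $W$. After $d$ steps we get
$$
|\{|f_S|>e^{C\e L}\}|\le(1+8^d)^d|Z^*|\le\e b.
$$
Put $h_0:=f_\emptyset+\sum_{|S|\ge2}f_S$. Lemma \ref{Lint}, applied to each $e^{-C\e L}f_S\in\F_d(N,\e b)$ with $|S|\ge2$, shows that for large $t$
\be\label{h0}
|h_0|\le8^d\ \text{ outside }B^*,\qquad N\int_{B^*}|h_0|\le e^{C\e L}.
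\ee
Lemma \ref{Lker} with $D:=2(\log N)^{1/(4d)}$ now gives
$$
\|h_0\|\le C\ell_N+C(\log N)^{1/4}e^{C\e L}\le C_0\ell_N+e^{2C\e L}.
$$
This defines $C_0$. Splitting the convolution $h_0(\cdot,y)=h_0(\cdot,y)*\mathcal V_N$ in the same way, we also get $\int\|h_0(\cdot,y)\|dy\ll e^{C\e L}$ from (\ref{h0}).

The polynomials $g_j:=f_{\{j\}}$ have degree at most $N$ in $x_j$ and at most $2m$ in the other variables. As $f=h_0+\sum g_j$, one of them, say $g_1$, has norm at least $e^{(1-\e)L}$. Let $Y_j$ be the set of $x_j$ which can be completed by nodes in the other variables to a point of $B$. Then $|Y_j|\le|B^*|$, and $|g_j|\le4^d$ unless $x_j\in Y_j$.

Remove from $\T^d$ the set $B$, the pairwise intersections of the slabs $\{x_j\in Y_j\}$, and the set $\{|h_0|>e^{C\e L}\}$. The last set has measure at most $1/N$ by (\ref{h0}). What remains has measure at least
$$
1-b-(dKb)^2-1/N\ge(1-b)(1-\e b).
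$$
At each remaining point at most one $|g_j|$ exceeds $4^d$, so all of them are at most $e^{C\e L}$, with a larger $C$. Lemma \ref{Lone} gives $\|g_j\|\le e^{C\e L}$ for $j\ge2$. Take $g:=g_1$.

{\it The case $b>b_0$.} Let $m$ be a large integer, depending on $\e$ and $b_0$, and put
$$
D_j:=\partial_j\prod_{k=1}^m(\partial_j^2+k^2),\qquad H:=\frac{N^3}{1-b}.
$$
Note that $\log H=o(L)$ as $N\to\infty$, uniformly in $b>b_0$. A nonconstant real polynomial $p$ of degree at most $N$ takes each value at most $2N$ times. Therefore $\int_{\{|p|\le\lambda\}}|p'|\le N\lambda$, and
$$
|\{|p|\le\lambda,\ |p'|>H\lambda\}|\le N/H=(1-b)N^{-2}.
$$
Apply this along lines to $f$ and its successive derivatives. For large $t$ we find a set $E$ with $|E|\ge(1-b)(1-\e b)$ on which $|\partial^\alpha f|\le H^{|\alpha|}$ for all $|\alpha|\le4m+2$. On $E$, all $D_jf$ and $D_iD_jf$ are then bounded by $e^{o(L)}$.

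The symbol of $D_j$ vanishes for $|k_j|\le m$. For $m<|k_j|\le N$ its modulus lies between $1$ and $N^{2m+1}$. Hence, for $i\ne j$, the polynomial $D_iD_jf$ has degree at most $N/m$ in every variable. By (\ref{box1}),
$$
\log\|D_iD_jf\|\le o(L)+CL/(mb_0)\le\e L
$$
if $m$ is large enough. So the Fourier coefficients of $f$ with at least two $|k_j|>m$ are at most $e^{\e L}$ in modulus.

Write $f=g_0+g_1+\dots+g_d+h_0$. Here $g_0$ contains the harmonics with all $|k_i|\le m$, the polynomial $g_j$ contains those with $|k_i|>m$ for $i=j$ only, and $h_0$ contains the rest. Then $\|h_0\|$ and $\|D_jh_0\|$ are at most $e^{2\e L}$. Thus $P_j:=D_jg_j=D_jf-D_jh_0$ satisfies $|P_j|\le e^{3\e L}$ on $E$. Also $\|g_j\|\le(2N+1)^d\|P_j\|$. Applying (\ref{box1}) to $g_0$ on $E$, where $|f|\le1$, we see that
$$
\|f\|\le e^{o(L)}\big(e^{2\e L}+\max_j\|P_j\|\big).
$$
So one of the $P_j$, say $P_1$, has norm at least $e^{(1-\e)L}$. Lemma \ref{Lone} gives $\|g_j\|\le e^{C\e L}$ for $j\ge2$. Take $g:=g_0+g_1$.
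\end{proof}

\subsection{Remez inequality for sets close to a slab}
For $f\in\F_d(N,b)$ put $X_0:=\{x\in\T:|E_x|\le t^{-2}\}$. In this subsection $C$ depends on $d$ and $b_1$.

\begin{Proposition}\label{Pfin}
Let $b_1<1$ and $0<\eta<1$. There is $\e>0$ such that the following holds for large $t$. If $b\le b_1$, $f\in\F_d(N,b)$ and $|X_0|\ge(1-\e)b$, then
$$
\|f(\cdot,y)\|\le\cosh(L+C\eta)
$$
for all $y$ outside a set of measure at most $\eta$.
\end{Proposition}
\begin{proof}
We choose, in this order, a small $\mu$, a large $K$, a small $\gamma\le\eta/4$, a large integer $m_2$, and a small $\e$. After that $t$ is taken large. Let $\rho:=(1-b_1)b/4$, so that $\phi'\le C$ on $[0,b+3\rho]$. Define
$$
G:=\{y:|B_y\setminus X_0|\le\rho\},\qquad X:=\{x:|E_x\cap G|\le t^{-2}\}\supset X_0,
$$
$$
\beta:=|X|,\qquad\sigma:=b-\beta+\eta/N.
$$
We have $\int|B_y\setminus X_0|dy\le b-(1-t^{-2})|X_0|\le2\e b$. Hence $|G^c|\le C\e$ and $|X\setminus X_0|\le4\e b\le\rho$, and also $\beta\le2b$. Counting separately the parts of $B$ over $G$ and over $G^c$, we get
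\begin{align*}
b&\ge\beta(|G|-t^{-2})+\int_G|B_y\setminus X|dy+|X_0|(|G^c|-t^{-2})+\rho|G^c|\\
&\ge\beta+\int_G|B_y\setminus X|dy-\frac4{Nt}.
\end{align*}
Therefore
\be\label{sig}
\int_G|B_y\setminus X|dy\le\sigma,\qquad\frac\eta{2N}\le\sigma\le2\e b,\qquad \frac b2\le\beta\le b+\rho.
\ee
Put $H:=N\sqrt{b\sigma}$. Then $H^2\ge\eta t/2$, so $\log t=o(H)$.

We shall use twice the following interpolation. Let $G'\subset\T^{d-1}$ have positive measure, let $m\ge1$, and let $r:=\dim\Tr_{d-1}(m)\le Cm^{3/2}$. Choose $y_1,\dots,y_r\in G'$ at which the modulus of the Vandermonde determinant of $\Tr_{d-1}(m)$ is at least half of its supremum over $(G')^r$. The Lagrange polynomials $l_\nu$ then satisfy $|l_\nu|\le2$ on $G'$. Put
$$
P(x,y):=\sum_{\nu=1}^rf(x,y_\nu)l_\nu(y).
$$
For $|k|\ge N/m$, the coefficient of $e^{ikx}$ in $f$ belongs to $\Tr_{d-1}(m)$ and is reproduced. So $f-P$ has degree at most $N/m$ in $x$.

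{\it Step 1.} Let $X^*:=\{x:|E_x\cap G|<1-\gamma\}$. For $x\in X^*$ we have $|G\setminus E_x|\ge\gamma/2$, so $|X^*\setminus X|\le2\sigma/\gamma$ by (\ref{sig}). We claim that
\be\label{step1}
|f(x,y)|\le e^{\mu H/2},\qquad x\notin X^*,\quad y\in G.
\ee
Use the interpolation with
$$
m:=\lceil Kt/H\rceil=\lceil K\sqrt{b/\sigma}\,\rceil\le4KH/\eta,\qquad G':=\{y\in G:|B_y\setminus X|\le\sigma/\gamma\}.
$$
Here $|G'|\ge1-2\gamma$, so $\|l_\nu\|\le2\exp(Cm\gamma^{1/d})$ by (\ref{box2}). Moreover,
$$
r\sigma/\gamma\le CK^{3/2}\gamma^{-1}(\sigma/b)^{1/4}b\le\rho.
$$
For $y\in G$, the set $B_y\cup\bigcup_\nu B_{y_\nu}$ thus has measure at most $\beta+2\rho\le b+3\rho$. By (\ref{TY}),
$$
|f-P|\le3r\exp(Cm\gamma^{1/d}+Ct/m)\qquad\text{on }\T\times G.
$$
For $x\notin X^*$, apply (\ref{box2}) to $P(x,\cdot)$ on the set $E_x\cap G$, where $|P|\le1+|f-P|$. For all $y\in G$ we obtain
$$
\log|f(x,y)|\le C\Big(1+\log m+m\gamma^{1/d}+\frac tm\Big)\le CH\Big(\frac{K\gamma^{1/d}}\eta+\frac1K\Big)+o(H).
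$$
The choice of $K$ and $\gamma$ gives (\ref{step1}).

{\it Step 2.} Fix $y_0\in G$ with $|B_{y_0}\setminus X|\le\tau:=2\sigma/\eta$. By (\ref{sig}), this excludes a set of measure at most $\eta/2+C\e\le\eta$. Now use the interpolation with $m:=m_2$ and $G':=G$. By (\ref{step1}), for large $t$ the compact set
$$
\{x:\ \sup\nolimits_{y\in G}|(f-P)(x,y)|\ge e^{2\mu H/3}\}
$$
lies in $X^*$. The set $B_{y_0}$ is a finite union of arcs. Cover both sets by a finite union $Y$ of open arcs with disjoint closures, such that $|Y|\le\beta+4\sigma/\gamma\le b+3\rho$. By (\ref{BW}),
$$
|(f-P)(x,y)|\le\exp\Big(\frac{2\mu H}3+\frac N{m_2}\GG_Y(x)\Big),\qquad x\in\T,\quad y\in G.
$$
If $x\notin X$, then $|E_x\cap G|>t^{-2}$. Apply (\ref{box1}) to $P(x,\cdot)$ on this set. The loss is $(Ct^2)^{Cm_2}=e^{o(H)}$, and so
\be\label{step2}
2|f(x,y_0)|\le\exp\Big(\mu H+\frac N{m_2}\GG_Y(x)\Big),\qquad x\notin X.
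\ee

{\it Step 3.} Put $q:=N(1-1/m_2)\ge N/2$ and
$$
u(z):=\Big(\theta(f(z,y_0))-\frac N{m_2}\GG_Y(z)\Big)_+.
$$
This function is continuous and nonnegative. It vanishes on $\T\setminus Y$, because $B_{y_0}\subset Y$, and it is subharmonic elsewhere. Hence it is subharmonic everywhere, and $u\in\mathcal S(q)$. On $\T$ it vanishes outside $B_{y_0}$, a set of measure at most $\beta+\tau$. By (\ref{step2}), $u\le\mu H\le2\mu q\sqrt{\beta\tau}$ on $\T\setminus X$. Also $\beta+2\tau\le b+3\rho$. Lemma \ref{Ltwo}, applied to $u$ and to $\GG_Y$, yields
\begin{align*}
\max_{x\in\T}\theta(f(x,y_0))&\le q\big((1-\mu)\phi(\beta)+\mu\phi(\beta+2\tau)\big)+\frac N{m_2}\phi\Big(\beta+\frac{4\sigma}\gamma\Big)\\
&\le N\phi(\beta)+CN\sigma\Big(\frac\mu\eta+\frac1{m_2\gamma}\Big).
\end{align*}
We choose $\mu$ and $m_2$ so that the last term is at most $N\sigma$. As $\phi'\ge1$, the right side is then at most $N\phi(\beta+\sigma)=N\phi(b+\eta/N)\le L+C\eta$. It remains to note that $|\zeta|\le\cosh\theta(\zeta)$ for real $\zeta$.
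\end{proof}

\subsection{The upper bounds}
\begin{proof}[Proof of Theorem \ref{T2}]
Here $C$ depends on $d$ and $b_1$, and $0<\eta<1/2$. Let $f\in\F_d(N,b)$ and $\|f\|>\cosh L+C_0\ell_N$; otherwise there is nothing to prove. For a small $\e$ and large $t$, take the decomposition of Proposition \ref{Pdec}. We claim that
\be\label{X0}
|X_0|\ge(1-C\e)b.
\ee
Indeed, $\|g\|\ge\cosh L-e^{\e L}\ge e^{(1-\e)L}$. By (\ref{TY}), the set $X':=\{x:\|g(x,\cdot)\|>e^{3\e L}\}$ satisfies $\phi(|X'|)\ge(1-4\e)\phi(b)$. Hence $|X'|\ge(1-C\e)b$. If $x\in X'$ and $y\in E_x$, then either $\|h(\cdot,y)\|>e^{2\e L}$ or $|g(x,y)|\le2e^{2\e L}$. By (\ref{dec}) and (\ref{box1}), $|E_x|\le e^{-\e L}+Ce^{-c\e L/m}\le t^{-2}$. Thus $X'\subset X_0$, and (\ref{X0}) follows.

Fix a small $\e_1=\e_1(d,b_1)\le1/4$. For $\e\le\e_1$, inequality (\ref{X0}) can hold for only one choice of the distinguished variable. Two choices would give $b\ge2\beta-\beta^2-2\beta t^{-2}$ with $\beta=(1-C\e_1)b$, which is false for $b\le b_1$ and large $t$. Let $g$, $h$, $m$ correspond to $\e_1$. It follows that, for their distinguished variable, (\ref{X0}) holds with any prescribed $\e$ once $t$ is large.

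Let $|g(x_0,y_0)|=\|g\|$. By Bernstein's inequality, $|g(x_0,y)|\ge(1-\eta)\|g\|$ on a cube of some measure $\omega=\omega(d,m,\eta)>0$. Apply Proposition \ref{Pfin} with $\min(\eta,\omega/3)$ in place of $\eta$. Together with (\ref{dec}), it gives for large $t$ a point $y$ of this cube with $\|f(\cdot,y)\|\le e^{C\eta}\cosh L$ and $\|h(\cdot,y)\|\le e^{L/2}$. Consequently,
$$
\|f\|\le\|g\|+\|h\|\le\frac{e^{C\eta}\cosh L+e^{L/2}}{1-\eta}+e^{L/4}+C_0\ell_N.
$$
Since $\eta$ is arbitrary, the theorem is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $t_0$ be the threshold in Theorem \ref{T2} for $\eta=1$ and $b_1=1/2$. That theorem covers $t_0/N\le b\le1/2$.

Let $t\le t_0$ and $f\in\F_d(N,b)$. Lemmas \ref{Lint} and \ref{Lker}, with $D:=2(\log N+1/t)^{1/(2d)}$, give
$$
\|f\|\ll1+\bigg(\frac{\log N}{\log(\log N+1/t)}\bigg)^{d-1}+t(\log N+1/t)^{1/2}.
$$
The last term is bounded if $t\le1/\log N$. Otherwise it is $O(\sqrt{\log N})$, while the middle term has order $\ell_N$.

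Finally, let $b>1/2$, let $N$ be large, and let $f\in\F_d(N,b)$ satisfy $\|f\|>\cosh L+C_0\ell_N$. Apply Proposition \ref{Pdec} with $\e=1/4$; now $\|h\|\le2e^{L/4}$. It suffices to bound $\Delta:=\log(\|g\|/2)-L$ from above, and we may assume that $\Delta\ge0$. Choose $x_0$ with $\|g(x_0,\cdot)\|=\|g\|$ and put $\zeta(y):=\log(\|g\|/|g(x_0,y)|)\ge0$. By (\ref{box1}), $|\{\zeta>v\}|\le Ce^{-cv}$.

If $\zeta(y)\le L/2$, then $|f(x_0,y)|\ge|g(x_0,y)|/2$, and (\ref{TY}) gives $N\phi(|B_y|)\ge N\phi(b)+\Delta-\zeta(y)$. By (\ref{phi}),
$$
1-|B_y|\le(1-b)\exp\Big(-\frac\Delta{\pi N}+\frac{\zeta(y)}{2N}\Big).
$$
The other $y$ form a set of measure at most $Ce^{-cL}\le C(1-b)^{2cN}\le(1-b)/N$. Also $\int e^{\zeta/(2N)}\le1+C/N$. Since $\int(1-|B_y|)dy\ge1-b$, integration gives
$$
1\le e^{-\Delta/(\pi N)}(1+C/N)+1/N.
$$
Hence $\Delta\le C$ and $\|f\|\ll\cosh L$.
\end{proof}

\end{document}
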